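# A SHORT PROOF OF RIGIDITY FOR ACTIONS ON HOMOGENEOUS SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana and Shalom proved that $\Gamma\curvearrowright G/\Lambda$ is rigid in Popa's sense for all lattices $\Gamma,\Lambda$ in a large class of real algebraic groups $G$. We give an elementary proof of this theorem and of its general form for countable subgroups and arbitrary invariant probability measures. The proof rests on one observation: the logarithm of the distance between two points of $G/\Lambda$ has bounded increments under $\Gamma$, yet is uniformly strictly subharmonic near the diagonal. Neither invariant measures on projective spaces nor the Borel density theorem are used.

## Introduction and statement of main results

Popa's *relative property (T)* for inclusions of von Neumann algebras ([Po06]) gives rise to the two properties considered here.

- A probability measure preserving (pmp) action $\Gamma\curvearrowright(X,\mu)$ is called *rigid* when $L^\infty(X)\subset L^\infty(X)\rtimes\Gamma$ has relative property (T).
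- A tracial von Neumann algebra $M$ has *property (T)* when $M\subset M$ has relative property (T). For II$_1$ factors this is the notion of Connes and Jones ([CJ85]).

Rigid actions have been used to compute fundamental groups of II$_1$ factors ([Po06]) and to distinguish actions up to orbit equivalence ([GP05]). The early examples, such as $\mathrm{SL}_2(\mathbb Z)\curvearrowright\mathbb T^2$, came from pairs of groups with relative property (T). Ioana then described rigidity through measures on $X\times X$ ([Io10]), and this led Ioana and Shalom to the following theorem. We write $m_{G/\Lambda}$ for the $G$-invariant probability measure on $G/\Lambda$.

**Theorem A** ([IS13, Theorem A]). *Suppose that the real algebraic group $G$ has finite center, that its only normal co-compact algebraic subgroup is $G$ itself, and that every algebraic homomorphism $G\to\mathbb R^*$ is trivial.*

*Then $\Gamma\curvearrowright(G/\Lambda,m_{G/\Lambda})$ is rigid for every pair of lattices $\Gamma,\Lambda<G$. When $G$ has property (T), so does $L^\infty(G/\Lambda)\rtimes\Gamma$.*

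The proof in [IS13] starts from almost invariant measures on $X\times X$, where $X=G/\Lambda$. These are lifted to a fundamental domain, conditioned off the diagonal, and pushed to the projective space of the Lie algebra $\mathfrak g$. A lemma on asymptotic equivariance shows that a weak limit is invariant. One then applies a structure theorem for stabilizers of measures ([Sh99, Theorem 3.11]) and the Zariski density of lattices. Bouljihad's extensions to affine actions and $p$-adic groups ([Bou15], [Bou16]) also pass through invariant measures on projective space.

In this paper we keep the measures on $X\times X$ and replace the later steps by one inequality. Fix a norm on $\mathfrak g$ and write $gv$ for $\mathrm{Ad}(g)v$. Using linear algebra and Poincaré recurrence, we find $\gamma_1,\dots,\gamma_k\in\Gamma$ such that

$$\sum_{i=1}^k\big(\log\|\gamma_iv\|+\log\|\gamma_i^{-1}v\|\big)\geqslant1\qquad\text{for every unit vector }v\in\mathfrak g.\tag{$*$}$$

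If $d(x,y)$ measures the distance between points of $X$, then $(*)$ says that the discrete Laplacian of $\log d$ is at least $1$ at nearby distinct points. The increments of $\log d$ are bounded, so this Laplacian has small integral against an almost invariant measure. Hence such a measure, if concentrated near the diagonal, has almost all its mass on the diagonal. This gives rigidity.

The next section shows that $(*)$ implies rigidity. The last section establishes $(*)$, and deduces Theorem A and its general form, Theorem B. The dichotomy for subequivalence relations in [IS13] is a separate result and is not treated here.

*Attribution.* The passage from bimodules to measures is from [Io10]. The linearization near the diagonal, the deduction of property (T), and the argument for the converse in Theorem B are from [IS13]. Inequalities such as $(*)$ are known as *uniform expansion* and go back to Furstenberg ([Fu63]). Their use to build functions with a drift is the method of Margulis functions ([EM04]; see also [CD22, Section 4]). The trace argument in Lemma C is Burnside's ([Bu05]; compare [CG74]). The recurrence step in the proof of Theorem A is Selberg's (see [Bo60]). The contribution of this paper is the direct passage from $(*)$ to rigidity, together with an elementary derivation of $(*)$.

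## Criteria for rigidity

We give two criteria, the second being an application of the first. A group acting on $X$ also acts diagonally on $X\times X$, and $\Delta\subset X\times X$ stands for the diagonal.

**Proposition 1 (positive coboundaries).** *Let $\Gamma\curvearrowright(X,\mu)$ be a Borel pmp action of a countable group on a Polish space. Consider a finite sum*
$$\phi=\sum_i\,(b_i-b_i\circ\gamma_i^{-1}),$$
*where $\gamma_i\in\Gamma$ and the $b_i:X\times X\to\mathbb R$ are bounded Borel functions. Assume that $\phi=0$ on $\Delta$ and that $\phi\geqslant1$ on $O\setminus\Delta$, for some open set $O\supset\Delta$.*

*Then the action is rigid.*

**Proposition 2 (expansion).** *Let $G$ be a Lie group, $\Lambda<G$ a discrete subgroup, and $\Gamma<G$ a countable subgroup containing elements $\gamma_1,\dots,\gamma_k$ that satisfy $(*)$.*

*Then $\Gamma\curvearrowright(G/\Lambda,\eta)$ is rigid for every $\Gamma$-invariant probability measure $\eta$.*

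Only the definition of relative property (T) is needed for the proofs.

**Definition** ([Po06, Definition 4.2.1], in the form used in [IS13]). Let $(M,\tau)$ be a tracial von Neumann algebra. A sequence $\xi_n$ in a Hilbert $M$-bimodule is

- *tracial* if $\langle a\xi_n,\xi_n\rangle=\langle\xi_na,\xi_n\rangle=\tau(a)$ for all $a\in M$ and all $n$;
- *almost central* if $\|a\xi_n-\xi_na\|\to0$ for all $a\in M$.

An inclusion $A\subset M$ has *relative property (T)* if, for each tracial almost central sequence, the distance from $\xi_n$ to the space of vectors commuting with $A$ tends to $0$.

*Proof of Proposition 1.* Put $A=L^\infty(X)$ and $M=A\rtimes\Gamma$, with canonical unitaries $u_\gamma$. Let $\xi_n$ be a tracial almost central sequence in an $M$-bimodule $\mathcal H$.

The left and right actions of $A$ commute. By the spectral theorem there is a projection valued measure $E$ on $X\times X$ with $E(B\times C)\xi=1_B\xi1_C$. For Borel $B\subset X$ we have
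$$\|1_B\xi-\xi1_B\|^2=\|E(B\times B^c)\xi\|^2+\|E(B^c\times B)\xi\|^2,$$
and $\Delta^c$ is a countable union of rectangles $B\times B^c$. Therefore $E(\Delta)$ is the projection onto the vectors commuting with $A$. In terms of the probability measures $\nu_n=\langle E(\cdot)\xi_n,\xi_n\rangle$, we must show that $\nu_n(\Delta^c)\to0$.

For Borel $B\subset X$ we have $\nu_n(B\times B)=\langle1_B\xi_n,\xi_n1_B\rangle\to\mu(B)$. As $X$ is second countable, it has a countable Borel partition $(B_j)$ with $B_j\times B_j\subset O$ for all $j$. Fatou's lemma gives $\liminf\nu_n(O)\geqslant\sum_j\mu(B_j)=1$, that is,
$$\nu_n(O^c)\to0.\tag{a}$$

The unitaries $U_\gamma\xi=u_\gamma\xi u_\gamma^*$ satisfy $U_\gamma E(S)U_\gamma^*=E(\gamma S)$, as one checks on rectangles. Hence
$$\Big|\int\phi\,d\nu_n\Big|\leqslant2\sum_i\|b_i\|_\infty\,\|U_{\gamma_i}\xi_n-\xi_n\|\to0.\tag{b}$$

By assumption, $1_{\Delta^c}\leqslant\phi+(1+\|\phi\|_\infty)1_{O^c}$ everywhere. Integrating and using (a) and (b), we get $\nu_n(\Delta^c)\to0$. $\square$

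*Proof of Proposition 2.* Put $X=G/\Lambda$. The map $\Phi:X\times\mathfrak g\to X\times X$ given by $\Phi(x,v)=(x,\exp(v)x)$ satisfies $\gamma\Phi(x,v)=\Phi(\gamma x,\gamma v)$. Define
$$d(x,y)=\min\big(\{1\}\cup\{\|v\|:y=\exp(v)x\}\big).$$
This function has closed sublevel sets and vanishes exactly on $\Delta$. Equivariance of $\Phi$ gives $d(\gamma x,\gamma y)\leqslant\max(1,\|\mathrm{Ad}\,\gamma\|)\,d(x,y)$. Applying this to $\gamma$ and to $\gamma^{-1}$, we see that
$$b_\gamma(x,y)=\log\frac{d(\gamma x,\gamma y)}{d(x,y)}\quad(x\neq y),\qquad b_\gamma(x,x)=0,$$
is a bounded Borel function. Since $b_\gamma\circ\gamma^{-1}=-b_{\gamma^{-1}}$, the function
$$\phi=\sum_{i=1}^k\big(b_{\gamma_i}+b_{\gamma_i^{-1}}\big)$$
has the form required in Proposition 1. It vanishes on $\Delta$.

Let $x_0\in X$. Because $\Lambda$ is discrete, $\Phi$ is a local diffeomorphism at $(x_0,0)$. It is thus injective on a neighborhood $N\times\{\|v\|<t\}$ with $t<1$, and on this neighborhood $d(\Phi(x,v))=\|v\|$. Use this fact at $x_0$ and at the finitely many points $\gamma_i^{\pm1}x_0$. For $(x,v)$ close enough to $(x_0,0)$ and $v\ne0$, we obtain
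$$\phi(\Phi(x,v))=\sum_{i=1}^k\Big(\log\frac{\|\gamma_iv\|}{\|v\|}+\log\frac{\|\gamma_i^{-1}v\|}{\|v\|}\Big)\geqslant1.$$
So $(x_0,x_0)$ has an open neighborhood on which $\phi\geqslant1$ off $\Delta$. Proposition 1 applies, with $O$ the union of these neighborhoods. $\square$

## Proofs

Here is the general form of Theorem A.

**Theorem B** ([IS13, Theorem D]). *Let $\Lambda$ be a lattice and $\Gamma$ a countable subgroup of a real algebraic group $G$. Suppose that the Zariski closure $H$ of $\Gamma$ has no normal co-compact algebraic subgroup other than $H$, and that every algebraic homomorphism $H\to\mathbb R^*$ is trivial.*

1. *If $\Gamma$ has finite centralizer in $G$, then $\Gamma\curvearrowright(G/\Lambda,\eta)$ is rigid for every $\Gamma$-invariant probability measure $\eta$.*
2. *If $\Gamma$ has infinite centralizer in $G$, then $\Gamma\curvearrowright(G/\Lambda,m_{G/\Lambda})$ is not rigid.*

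We use two standard facts about a real algebraic group $H$ (see [Zi84, Chapter 3]). It has finitely many connected components. Also, the image of an algebraic representation $\rho:H\to\mathrm{GL}(W)$ is closed, and so is isomorphic to $H/\ker\rho$ as a topological group.

For $g\in G$ we use the following notation.

- $V_r(g)\subset\mathfrak g$ is the largest $g$-invariant subspace on which all complex eigenvalues of $\mathrm{Ad}(g)$ have modulus $r$. Thus $\mathfrak g=\bigoplus_{r>0}V_r(g)$, and $hV_r(g)=V_r(hgh^{-1})$ for $h\in G$.
- $P_r^g$ is the projection onto $V_r(g)$ in this decomposition.
- A non-zero vector is *$g$-pure* if it lies in a single $V_r(g)$.

If $v\neq0$ is not $g$-pure, then $\|g^nv\|\,\|g^{-n}v\|$ grows exponentially. If $v$ is $g$-pure, this product decays at worst polynomially. So, to get $(*)$, we look for finitely many elements with no common pure vector.

**Lemma C.** *Let $\Gamma$ be a subgroup, not necessarily countable, of a real algebraic group $G$. Suppose that $\Gamma$ has finite centralizer in $G$ and that its Zariski closure $H$ is as in Theorem B.*

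*Then there is a finite set $F\subset\Gamma$ such that no vector is $g$-pure for every $g\in F$.*

*Proof.* The $g$-pure unit vectors form a compact set. It therefore suffices to show that no vector is $g$-pure for every $g\in\Gamma$.

Assume that there is such a vector. It is a common eigenvector of the operators $\sum_rrP_r^g$, $g\in\Gamma$. The non-zero joint eigenspaces $\bigcap_{g\in\Gamma}V_{r(g)}(g)$ of these operators are linearly independent, hence finite in number. They are permuted by $\Gamma$, and so by $H$. The kernel of this permutation action is a normal algebraic subgroup of finite index, so it equals $H$.

Choose a minimal non-zero $\Gamma$-invariant subspace $W$ of one of these joint eigenspaces. It is $H$-invariant, and we denote by $\rho$ the representation of $H$ on $W$. By hypothesis, $\det\rho=1$. For $g\in\Gamma$ the eigenvalues of $\rho(g)$ all have the same modulus, which must therefore be $1$. Hence
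$$|\mathrm{tr}\,\rho(g)|\leqslant\dim W\qquad(g\in\Gamma).\tag{c}$$

We claim that $\rho(\Gamma)$ is bounded. Let $\mathcal A$ be the real algebra spanned by $\rho(\Gamma)$, with basis $\rho(g_1),\dots,\rho(g_l)$, where $g_i\in\Gamma$. Given $0\ne a\in\mathcal A$, take $w\in W$ with $aw\neq0$. Minimality gives $\mathcal Aaw=W$, so $baw=w$ for some $b\in\mathcal A$. Then $ba$ is not nilpotent, so $\mathrm{tr}((ba)^j)\neq0$ for some $j\geqslant1$. In particular, the trace does not vanish identically on $\mathcal Aa$. This shows that $a\mapsto\max_i|\mathrm{tr}(\rho(g_i)a)|$ is a norm on $\mathcal A$. By (c) it is bounded on $\rho(\Gamma)$, which proves the claim.

The bounded group $\rho(\Gamma)$ preserves an inner product on $W$, and by Zariski density so does $\rho(H)$. Being closed, $\rho(H)$ is compact. Thus $\ker\rho$ is co-compact, and so it equals $H$. The infinite set $\exp(W)$ then centralizes $\Gamma$, a contradiction. $\square$

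**Lemma D.** *Let $F\subset G$ be a finite set such that no vector is $g$-pure for every $g\in F$. Then there is $\varepsilon\in(0,1)$ such that*
$$\prod_{g\in F}\|g^nv_g\|\,\|g^{-n}w_g\|\longrightarrow\infty\qquad(n\to\infty),$$
*uniformly over all unit vectors $v\in\mathfrak g$ and all vectors $v_g,w_g$ within distance $\varepsilon$ of $v$.*

*Proof.* Let $m=\dim\mathfrak g$. By the Jordan normal form there is $C>0$ such that $\|g^{-n}P_r^g\|\leqslant C|n|^mr^{-n}$ for all $g\in F$, all $r$, and all integers $n\neq0$. Since $P_r^gw=g^{-n}P_r^g\,g^nw$, we get
$$\|g^nw\|\geqslant\frac{r^n}{C|n|^m}\,\|P_r^gw\|\qquad(w\in\mathfrak g,\ n\neq0).\tag{d}$$

Let $v$ be a unit vector. By hypothesis we can choose $r_g\geqslant s_g$ for $g\in F$, with strict inequality for at least one $g$, so that all the vectors $P^g_{r_g}v$ and $P^g_{s_g}v$ are non-zero. Only finitely many families $(r_g,s_g)_{g\in F}$ can occur, so $\prod_g r_g/s_g\geqslant\lambda$ for some $\lambda>1$ independent of $v$. By compactness of the unit sphere, we can also make the choice so that all these vectors have norm at least $2\delta$, with $\delta>0$ independent of $v$.

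Take $\varepsilon\in(0,1)$ with $\varepsilon\|P_r^g\|\leqslant\delta$ for all $g\in F$ and all $r$. Then $\|P^g_{r_g}v_g\|\geqslant\delta$ and $\|P^g_{s_g}w_g\|\geqslant\delta$. Applying (d) with exponents $n$ and $-n$ gives
$$\prod_{g\in F}\|g^nv_g\|\,\|g^{-n}w_g\|\geqslant\Big(\frac{\delta}{Cn^m}\Big)^{2|F|}\lambda^n,$$
which tends to infinity. $\square$

*Proof of Theorem B.* (1) Take $F\subset\Gamma$ from Lemma C. Lemma D, with $v_g=w_g=v$, shows that the elements $g^n$, $g\in F$, satisfy $(*)$ when $n$ is large. Now apply Proposition 2.

(2) The centralizer is an infinite real algebraic group, so it has positive dimension and contains elements $c_n\neq1$ with $c_n\to1$. Let $M=L^\infty(G/\Lambda)\rtimes\Gamma$. The formula $\theta_n(fu_\gamma)=(f\circ c_n)u_\gamma$ defines trace preserving automorphisms of $M$. Since $G$ acts continuously on $L^2(G/\Lambda)$, we have $\|\theta_n(a)-a\|_2\to0$ for all $a\in M$.

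Let $\mathcal H_n$ be $L^2(M)$ with the bimodule structure $a\cdot\xi\cdot b=a\xi\theta_n(b)$. The vectors $\xi_n=1\in\mathcal H_n$ form a tracial almost central sequence in $\bigoplus_n\mathcal H_n$. The measure $\nu_n$ attached to $\xi_n$ in the proof of Proposition 1 is the image of $m_{G/\Lambda}$ under $x\mapsto(x,c_nx)$. Every point of $G/\Lambda$ has discrete stabilizer, so dominated convergence gives
$$\nu_n(\Delta)=m_{G/\Lambda}(\{x:c_nx=x\})\to0.$$
Hence the distance from $\xi_n$ to the vectors commuting with $L^\infty(G/\Lambda)$ tends to $1$, and the action is not rigid. $\square$

It remains to prove the theorem stated in the introduction.

*Proof of Theorem A.* Apply Lemma C to the subgroup $G$ itself to get a finite set $F\subset G$, and take $\varepsilon$ from Lemma D. Let $\Omega=\{p\in G:\|\mathrm{Ad}(p)-1\|<\varepsilon\}$.

Translation by $(g)_{g\in F}$ preserves the product probability measure on $(G/\Gamma)^F$, and the open set $(\Omega\Gamma/\Gamma)^F$ has positive measure. By Poincaré recurrence, for infinitely many $n\geqslant 1$ there are $p_g,q_g\in\Omega$ such that
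$$\gamma_g:=q_g^{-1}g^np_g\in\Gamma\qquad(g\in F).$$
Elements of $\Omega$ act on $\mathfrak g$ with norm at most $2$. So for every unit vector $v$,
$$\|\gamma_gv\|\,\|\gamma_g^{-1}v\|\geqslant\tfrac14\,\|g^np_gv\|\,\|g^{-n}q_gv\|.$$
Lemma D, with $v_g=p_gv$ and $w_g=q_gv$, shows that the elements $\gamma_g$ satisfy $(*)$ once $n$ is large. By Proposition 2 the action is rigid.

Finally, suppose that $G$ has property (T). Then so does its lattice $\Gamma$ ([Ka67]). Let $\xi_n$ be a tracial almost central sequence in a bimodule $\mathcal H$ over $M=L^\infty(G/\Lambda)\rtimes\Gamma$, and keep the notation of the proof of Proposition 1. Rigidity gives $\|\xi_n-E(\Delta)\xi_n\|\to0$. The vectors $E(\Delta)\xi_n$ are almost invariant for the unitary representation $U$ of $\Gamma$ on $E(\Delta)\mathcal H$. By property (T), their distance to the invariant vectors of this representation tends to $0$. Those invariant vectors commute with $L^\infty(G/\Lambda)$ and with every $u_\gamma$, hence with $M$. Thus $M$ has property (T). $\square$

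*Remark.* When $G$ is a connected semisimple Lie group without compact factors, linear or not, Lemma C can be bypassed. Take a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and a basis $(Y_i)$ of $\mathfrak p$, and put $F=\{\exp Y_i\}$. Each $\mathrm{ad}\,Y_i$ is diagonalizable over $\mathbb R$, so a common pure vector would be an eigenvector of every $\mathrm{ad}\,Y_i$. Since $\mathfrak p$ generates $\mathfrak g$, it would span a one-dimensional ideal, which is impossible. The rest of the proof of Theorem A applies unchanged.
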